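# The analytic structure of classical gases with arbitrary repulsive pair potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

The grand canonical pressure of a classical gas with an arbitrary repulsive pair potential is studied at complex activity $z$. Let $R$ be the exact radius of convergence of its activity expansion. We prove that the partition function has no zeros, and the pressure is analytic, for $|z|<R\exp\{[\pi^2-(\arg z)^2]/24\}$. The shape of this domain is independent of the potential, the temperature and the dimension. In particular, $z=-R$ is the only singularity on the circle of convergence. The result is applied to a hadron gas with baryonic repulsion, whose dominant singularity lies at the fugacity $-e^{a}$. Its Taylor expansion in $\mu_B/T$ has radius exactly $\sqrt{a^2+\pi^2}$ for $a\ge12$, and at least $\sqrt{a^2+4}$ for $a\ge3/2$. A power law of the susceptibility at negative activity is shown to imply the polylogarithmic asymptotics of the Fourier coefficients of the net baryon density. Mixtures of hard spheres are covered as well, with modified constants.

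## I. Introduction

Lattice QCD reaches finite baryon density through Taylor expansions and through continuation from imaginary chemical potential [1]. The range of both methods is set by singularities in the complex fugacity plane, which also govern the Fourier coefficients $b_k$ of the net baryon density [2]. To recognize a critical point in such data, one has to know which singularities ordinary repulsion produces.

Taradiy, Motornenko, Vovchenko, Gorenstein and Stoecker [3] examined this question in four solvable cases: the excluded volume (EV) model, the mean-field (MF) model, the cluster expansion model and the ideal Fermi gas. In each case they found a branch point at a negative fugacity $\lambda_{\rm br}$, and

$$r_{\mu/T}=\sqrt{\ln^2|\lambda_{\rm br}|+\pi^2},\qquad b_k\propto\lambda_{\rm br}^{-k}\,k^{-\gamma}\quad(k\to\infty),\tag{1}$$

where $r_{\mu/T}$ is the radius of convergence of the Taylor expansion. Their derivations use closed formulas for the equation of state. No such formula is known for a gas as simple as hard spheres in three dimensions.

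For a general repulsive potential, Groeneveld [4] showed that the activity expansion alternates in sign, so that $z=-R$ is singular. This singularity is believed to be of Yang–Lee edge type [5]. Its existence does not imply Eq. (1). The first formula requires that no other singularity lies in a region extending beyond $|z|=R$. The second is normally derived from a continuation into a sector around $-R$.

The rigorous results known to us do not supply these properties.

- The general zero-free regions for continuum gases [6,7] and for hard-core gases on graphs [8,9] are fixed by an integral of the potential, a connective constant, a spectral threshold or the maximal degree. They are not guaranteed to contain the true disk $|z|<R$.
- For a finite connected graph the smallest root is the only one of its modulus [10]. The gap proved by Prakash and Sharma [11] is exponentially small in the system size, so it gives no information in the thermodynamic limit.

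Here we establish both properties for every single-component repulsive gas, with absolute constants. We use the tree recursion of Refs. [12,13,6], written with a coupling parameter as in Ref. [14], and invariant convex sets of exponential maps as in Ref. [9]. Comparison with the solution at real negative activity was used inside the disk in Ref. [15]. The new ingredients are a sharp bound on that solution (Lemma 1) and an invariant wedge that converts the bound into analyticity outside the disk (Lemma 2).

Section II proves the main theorem. Section III applies it to the hadron resonance gas (HRG). Section IV compares it with other approaches and shows its limits, and Sec. V is a summary.

## II. Classical gas with a repulsive pair potential

### A. The model and its domain of analyticity

A particle is labelled by $x=(\mathbf r,i)$, with $\mathbf r\in\mathbb R^d$ and $i$ one of finitely many species. The species have weights $\nu_i>0$ with sum one, and $\int dx=\sum_i\nu_i\int d\mathbf r$. The potential $V(x,x')\in[0,\infty]$ is measurable, symmetric and translation invariant. We set

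$$f_x(x')=f(x,x')=1-e^{-V(x,x')/T},\qquad C=\max_x\int f(x,x')\,dx',$$

and assume $0<C<\infty$. Hard cores, soft cores and infinite range are all allowed.

The activity is $z=\phi(T)\lambda$, where $\lambda$ is the fugacity and $\phi$ is the ideal gas density at $\lambda=1$. For a measurable function $0\le\eta(x)\le1$ of bounded support, define the entire function

$$Z_\eta(z)=\sum_{n\ge0}\frac{z^n}{n!}\int\prod_{j<l}[1-f(x_j,x_l)]\prod_j\eta(x_j)\,dx_j .$$

We write $Z_\Lambda$ when $\eta$ is the indicator of a region $\Lambda$. The pressure is $p=T\lim|\Lambda|^{-1}\ln Z_\Lambda$, taken along growing cubes.

We use the following classical form of the Mayer expansion [4,13,16]. With $u=-z$,

$$F_\eta(u)\equiv-\ln Z_\eta(-u)=\sum_{n\ge1}\frac{u^n}{n!}\int\varphi_n(x_1,\dots,x_n)\prod_j\eta(x_j)\,dx_j,\tag{2}$$

where $0\le\varphi_n\le\sum_{\rm trees}\prod_{\rm edges}f$. The coefficients of $F_\Lambda/|\Lambda|$ are bounded by their infinite-volume limits and converge to them. The limiting series has a radius of convergence $R\ge1/(eC)$. For one species $R\le1/C$, and Lemma 1 below shows that $R$ is finite in general. By Pringsheim's theorem, $z=-R$ is a singular point of $p$.

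Write $z=|z|e^{i\vartheta}$ with $|\vartheta|\le\pi$, and define

$$G_0(\vartheta)=\frac{2\cos^2(\vartheta/2)}{1+\cos(\vartheta/2)},\qquad G_A(\vartheta)=\max\Big\{\frac{\pi^2-\vartheta^2}{2A},\,G_0(\vartheta)\Big\},$$

$$\Omega_A=\{z:\ |z|<R\,e^{G_A(\vartheta)}\}.$$

**Theorem 1.** *For a single-component gas with any repulsive potential, no $Z_\Lambda$ vanishes in $\Omega_{12}$. The pressure exists and is analytic there. For a mixture of hard spheres with arbitrary contact distances $D_{ij}>0$, the same holds in $\Omega_A$, with a finite $A$ depending only on $d$ and $\max D_{ij}/\min D_{ij}$.*

The domain $\Omega_A$ contains the closed disk $|z|\le R$ except for the point $-R$. At that point its boundary leaves the circle at a nonzero angle. The rest of this section proves the theorem.

### B. Recursion for the cluster expansion

Define $y_{\eta,x}=F_\eta-F_{\eta(1-f_x)}$. By Eq. (2),

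$$y_{\eta,x}(u)=\sum_{n\ge1}\frac{u^n}{n!}\int\varphi_n\,B_x\prod_j\eta(x_j)\,dx_j,\qquad B_x=1-\prod_j[1-f(x,x_j)].\tag{3}$$

This formula also defines a power series for $\eta$ of unbounded support. Its coefficients are nonnegative and increase with $\eta$. For $\eta\equiv1$ it depends only on the species of $x$, and we call it $y_i$.

Differentiation of $Z_\eta$ gives $F_\eta'=\int\eta(x)e^{y_{\eta,x}}dx$. Hence

$$\psi(u)\equiv\lim F'_\Lambda(u)/|\Lambda|=\sum_i\nu_ie^{y_i(u)},$$

and the particle density is $n(z)=z\psi(-z)$. The series $\psi$ has radius $R$, so every $y_{\eta,x}$ converges for $|u|<R$.

Now put $\eta_t=\eta(1-tf_x)$. Then

$$\partial_tZ_{\eta_t}(-u)=u\int\eta(x')f(x,x')\,Z_{\eta_t(1-f_{x'})}(-u)\,dx' .$$

Dividing by $Z_{\eta_t}$ and integrating over $t$ yields

$$y_{\eta,x}(u)=u\int_0^1dt\int dx'\,\eta(x')f(x,x')\,\exp y_{\eta_t,x'}(u).\tag{4}$$

By monotone convergence of the coefficients, Eq. (4) holds for all $\eta$. We abbreviate it as $y=u\int dm\,e^{\tilde y}$. The measure $dm$ is positive, with mass at most $C$, and the tilde denotes the arguments $(\eta_t,x')$.

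Set $y^{(0)}=0$ and $y^{(N+1)}=u\int dm\,\exp\tilde y^{(N)}$. These iterates are entire functions. By induction their coefficients are nonnegative, increase with $N$ and $\eta$, are bounded by those of $y$, and agree with them through order $N$. Thus $y^{(N)}\to y$ for $|u|<R$.

### C. A bound at negative activity

**Lemma 1.** *For $0\le u<R$ one has $\psi'(u)/\psi(u)\le1/(R-u)$.*

*Proof.* Fix a cube $\Lambda$, let $\eta$ be its indicator, and write $F=F_\eta$. All partition functions below are taken at $-u$ and are positive, because their logarithms converge. Define $g_{1\dots k}$ by

$$\prod_{j<l}[1-f(x_j,x_l)]\;\frac{Z_{\eta\prod_j(1-f_{x_j})}}{Z_\eta}=g_{1\dots k}\prod_je^{y_{\eta,x_j}},$$

and let $d\varrho=\eta(x)e^{y_{\eta,x}}dx$. Differentiating $Z_\eta$ three times gives

$$F'=\int d\varrho,\qquad F''=\int(1-g_{12})\,d\varrho^2,\qquad F'''=\int(g_{123}-g_{12}-g_{13}-g_{23}+2)\,d\varrho^3 .$$

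Let $\langle\cdot\rangle$ denote integration against the finite positive measure on clusters that appears in Eq. (2). With $B_j=B_{x_j}\in[0,1]$,

$$\ln\frac{Z_{\eta\prod_j(1-f_{x_j})}}{Z_\eta}=\Big\langle1-\prod_j(1-B_j)\Big\rangle .$$

Expanding the product, we obtain

$$g_{12}=[1-f(x_1,x_2)]\,e^{-\langle B_1B_2\rangle},\qquad g_{123}=g_{12}\,g_{13}\,g_{23}\,e^{\langle B_1B_2B_3\rangle}.$$

Thus $h_{jl}=1-g_{jl}$ lies in $[0,1]$, and Kirkwood's superposition approximation is a lower bound on $g_{123}$. Put $H=h_{12}h_{13}+h_{12}h_{23}+h_{13}h_{23}$. The integrand of $F'''$ is at least $H-h_{12}h_{13}h_{23}\ge\frac23H$. By symmetry and the Cauchy–Schwarz inequality,

$$F'''\ge2\int d\varrho(x_1)\Big[\int h_{12}\,d\varrho(x_2)\Big]^2\ge\frac{2F''^2}{F'} .$$

This says that $1/F'$ is concave on $[0,R)$. It is also positive, so its tangent at $u$ is nonnegative at $R$. Therefore $F''/F'\le1/(R-u)$. Letting $\Lambda$ grow completes the proof. ∎

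For the gases of Theorem 1, the lemma implies

$$y_i'(u)\le\frac{K}{R-u}.\tag{5}$$

For one species, $\psi=e^{y}$ and $K=1$.

For hard spheres, let $K$ be the number of balls of radius $\min D_{ij}$ needed to cover a ball of radius $\max D_{ij}$. Given $x$ and any species $j$, there are then $K$ points $x_l$ of that species with $B_x\le\sum_lB_{x_l}$. Equation (3) gives $y_i'\le Ky_j'$ for all $i,j$. Since $\psi'/\psi$ is a weighted mean of the $y_j'$, Eq. (5) follows.

### D. Two invariant regions

For $0\le\alpha,\beta<\pi/2$, introduce the closed convex cone

$$\mathcal S(\alpha,\beta)=\{\xi=\xi_1+i\xi_2:\ \xi_1\le-\xi_2\tan\alpha,\ \ \xi_1\le\xi_2\tan\beta\}.$$

Equivalently, $\operatorname{Re}(e^{-i\alpha}\xi)\le0$ and $\operatorname{Re}(e^{i\beta}\xi)\le0$. The cone lies in the closed left half-plane. For $\xi$ in it and any real $\sigma$,

$$\operatorname{Re}e^{\xi+i\sigma}\le\max\big\{\cos\beta\;e^{(\beta-\sigma)\tan\beta},\ \cos\alpha\;e^{(\alpha+\sigma-2\pi)\tan\alpha}\big\}.\tag{6}$$

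To see this, assume the left side is positive and write $\xi_2+\sigma=\omega+2\pi n$ with $|\omega|<\pi/2$. Concavity of $\ln\cos$ gives

$$\cos\omega\le\cos\beta\,e^{(\beta-\omega)\tan\beta},\qquad\cos\omega\le\cos\alpha\,e^{(\alpha+\omega)\tan\alpha}.$$

For $n\le0$, combine the first bound with $\xi_1\le\xi_2\tan\beta$. For $n\ge1$, combine the second with $\xi_1\le-\xi_2\tan\alpha$.

**Lemma 2.** *Let $0<\alpha<\pi/6$, $\mathcal S=\mathcal S(\alpha,\alpha)$, and*

$$w=\frac{\sin2\alpha}{\cos3\alpha}\,e^{i(\pi/2-\alpha)},\qquad L=\frac{\pi-\alpha}{\operatorname{Im}w}.$$

*If $0\le\Delta\le L$ and $\xi\in\mathcal S$, then $e^{\Delta w+\xi}-1\in(1-e^{-\Delta})w+\mathcal S$.*

*Proof.* The law of sines gives $\arg(1+w)=2\alpha$. Put $P_\pm(\cdot)=\operatorname{Re}(e^{\mp i\alpha}\,\cdot)$, so that $P_-(w)=0$ and $P_+(w)>0$. Put $q=\Delta\operatorname{Im}w\le\pi-\alpha$, so that $\Delta w=q\tan\alpha+iq$.

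Equation (6) with $\sigma=q+\alpha$ gives

$$P_-(e^{\Delta w+\xi})\le\cos\alpha\,\max\{1,e^{2(q+\alpha-\pi)\tan\alpha}\}=P_-(1).$$

This is the first of the two required inequalities.

For the second, let $Q(\Delta)=P_+(e^{\Delta w})$ and $\Delta_*=2\alpha/\operatorname{Im}w$. Take $\sigma=q-\alpha$ and distinguish two cases.

- If $q\le2\alpha$, then $\mathcal S\subset\mathcal S(|\sigma|,|\sigma|)$. Equation (6) for this larger cone, after conjugation if $\sigma<0$, gives $\operatorname{Re}e^{\xi+i\sigma}\le\cos\sigma$. Hence $P_+(e^{\Delta w+\xi})\le Q(\Delta)$.
- If $q\ge2\alpha$, Eq. (6) gives $P_+(e^{\Delta w+\xi})\le\cos\alpha\,e^{2\alpha\tan\alpha}=Q(\Delta_*)$.

Finally,

$$\frac{d}{d\Delta}\big[e^\Delta Q'(\Delta)\big]=P_+\big(w(1+w)e^{\Delta(1+w)}\big)=-\big|w(1+w)e^{\Delta(1+w)}\big|\sin q\le0 .$$

So $Q'\le e^{-\Delta}P_+(w)$, and $Q(\Delta)\le P_+(1)+(1-e^{-\Delta})P_+(w)$. The right side increases with $\Delta$, which settles both cases. ∎

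**Lemma 3.** *Let $0<\tau<\pi$, $v=\sin(\tau/2)$ and $0\le\epsilon<2v^2/(1+v)$. There is a cone $\mathcal S(\alpha,\beta)$ that is mapped into itself by $\xi\mapsto e^{\epsilon+i\tau+\xi}-1$.*

*Proof.* Define $\tan\alpha=(e^{-\epsilon}-\cos\tau)/\sin\tau$ and $\beta=\tau-\alpha$. Then $\cos\alpha=e^\epsilon\cos\beta$. Since $\sin\tau\le(\pi-\tau)v$ and $e^{-\epsilon}\ge1-\epsilon$, the hypothesis implies

$$\epsilon<(\pi-\tau)\tan\alpha .$$

It follows that $0<\alpha\le\tau/2\le\beta<\pi/2$. Also $\epsilon=\int_\alpha^\beta\tan\omega\,d\omega\le\tau\tan\beta$.

The two conditions for the image to lie in the cone are

$$\operatorname{Re}e^{\xi+i\beta}\le\cos\beta,\qquad e^\epsilon\operatorname{Re}e^{\xi+i(\tau+\beta)}\le\cos\beta .$$

By Eq. (6), their left sides are at most

$$\cos\beta\,\max\{1,e^{\epsilon-(2\pi-\tau)\tan\alpha}\}\quad\text{and}\quad\cos\beta\,\max\{e^{\epsilon-\tau\tan\beta},e^{2\epsilon-2(\pi-\tau)\tan\alpha}\},$$

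respectively. Both are at most $\cos\beta$. ∎

### E. Continuation to complex activities

We show that $\operatorname{Re}y^{(N)}_{\eta,x}(-z)$ is bounded above near each point of $\Omega_A$, uniformly in $N$, $\eta$ and $x$. Write $u=Re^\theta$ with $\theta=\epsilon+i\tau$. By conjugation we may take $\tau=\pi-|\vartheta|$, so that $\pi^2-\vartheta^2=\tau(2\pi-\tau)$.

*Away from the singularity.* Fix $0<u_0<R$. The recursion gives

$$y^{(N+1)}(u)-y^{(N+1)}(u_0)=u_0\int dm\;e^{\tilde y^{(N)}(u_0)}\Big[\frac u{u_0}\,e^{\tilde y^{(N)}(u)-\tilde y^{(N)}(u_0)}-1\Big].$$

A closed convex cone is preserved by integration against a positive measure. If $u/u_0$ has the form allowed in Lemma 3, induction puts $y^{(N)}(u)-y^{(N)}(u_0)$ in the cone of that lemma. Consequently

$$\operatorname{Re}y^{(N)}(u)\le\max_iy_i(u_0)\qquad\text{for }|u|<u_0e^{G_0(\vartheta)}.$$

Here the case $|u|\le u_0$ follows from positivity of the coefficients, and $\tau=\pi$ follows by continuity. As $u_0\to R$, these sets exhaust the region $\epsilon<G_0$.

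*Near the singularity.* Put $\delta^{(N)}(\theta)=\theta+y^{(N)}(Re^\theta)$. For $s,\ell>0$ define

$$X^{(N)}=\delta^{(N)}(\theta)-\delta^{(N)}(-s),\qquad\Delta^{(N)}=\delta^{(N)}(-s)-\delta^{(N)}(-s-\ell)\ge0 .$$

With the positive measure $dm_N=R\,e^{\tilde\delta^{(N)}(-s)}dm$, the recursion becomes

$$X^{(N+1)}=\theta+s+\int dm_N\,\big(e^{\tilde X^{(N)}}-1\big),\qquad\Delta^{(N+1)}=\ell+\int dm_N\,\big(1-e^{-\tilde\Delta^{(N)}}\big).$$

The initial values are $X^{(0)}=\theta+s$ and $\Delta^{(0)}=\ell$. Comparison of coefficients and Eq. (5) give, for all $N$, $\eta$ and $x$,

$$\Delta^{(N)}\le\ell+K\ln\frac{1-e^{-s-\ell}}{1-e^{-s}}.\tag{7}$$

Suppose that the right side is at most the number $L$ of Lemma 2, and that $\theta$ lies in the wedge $-s+\ell w+\mathcal S$. Induction with Lemma 2 then gives $X^{(N)}\in\Delta^{(N)}w+\mathcal S$. In particular,

$$\operatorname{Re}X^{(N)}\le\Delta^{(N)}\operatorname{Re}w\le L\operatorname{Re}w .\tag{8}$$

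This is the required bound. It holds near every point lying horizontally to the left of the vertex $-s+\ell w$.

*One species.* Take $\alpha=\pi/10$, for which $w=e^{2\pi i/5}$ and $L>2.97>\ln19$. For $0<\ell\le0.8$ choose

$$s(\ell)=-\ln\Big[1-\frac{e^\ell-1}{18}\Big].$$

With $K=1$, the right side of Eq. (7) then equals $\ln19$. The vertex has $\tau=\ell\sin72^\circ$ and $\epsilon=\ell\cos72^\circ-s(\ell)$, so

$$\frac1\ell\Big[\epsilon-\frac{\tau(2\pi-\tau)}{24}\Big]=\cos72^\circ-\frac{s(\ell)}\ell-\frac{\sin72^\circ\,(2\pi-\ell\sin72^\circ)}{24}.$$

This function of $\ell$ is concave, because $s(\ell)/\ell$ has nonnegative Taylor coefficients. It is positive at both ends of the interval:

- at $\ell\to0$ it exceeds $0.3090-0.0556-0.2490>0$;
- at $\ell=0.8$ it exceeds $0.3090-0.0882-0.2189>0$.

The wedges therefore cover $\epsilon<\tau(2\pi-\tau)/24$ for $0<\tau\le0.76$.

For $0.76\le\tau\le\pi$ we have $v=\sin(\tau/2)>0.37$, and so $2v/(1+v)>\pi/6$. Moreover $v\ge\tau/2-\tau^3/48\ge\tau(2\pi-\tau)/(4\pi)$. Hence $\tau(2\pi-\tau)/24\le\pi v/6<G_0$, and all of $\Omega_{12}$ is covered.

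*General $K$.* Let $\kappa=1/(e^{(L-1)/K}-1)$. As $\alpha\to0$, one has $\operatorname{Re}w\sim2\alpha^2$ and $L\sim\pi/(2\alpha)$. We can therefore fix $\alpha$ so that $\operatorname{Re}w>\kappa>0$.

For $0<\ell\le1$ and $s=\kappa\ell$, the right side of Eq. (7) is at most $1+K\ln(1+1/\kappa)=L$. So Eq. (8) holds in the wedges

$$\mathcal W_\ell=\ell\,(w-\kappa+\mathcal S).\tag{9}$$

These cover $\epsilon<2B\tau$ for $0<\tau\le\operatorname{Im}w$, where $2B=(\operatorname{Re}w-\kappa)/\operatorname{Im}w>0$. For larger $\tau$, the function $G_0$ is bounded away from zero. Thus $\Omega_A$ is covered for some $A$ depending only on $K$.

*Conclusion.* The entire functions $|\Lambda|^{-1}\int_\Lambda\exp y^{(N)}_{\Lambda,x}\,dx$ are locally bounded for $-u\in\Omega_A$, uniformly in $N$ and $\Lambda$. They converge for $|u|<R$. By Vitali's theorem, $F'_\Lambda$ continues analytically to the whole domain. A zero of $Z_\Lambda$ would be a pole of $F'_\Lambda$, so there is none.

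A second application of Vitali's theorem gives the convergence of $F'_\Lambda/|\Lambda|$. Integrating from the origin in the star-shaped domain gives the pressure. This proves Theorem 1. ∎

By Eq. (4), the $y^{(N)}$ are themselves locally bounded. They therefore converge as well, both in this domain and in the interior of each wedge.

## III. Hadron resonance gas with repulsive baryonic interactions

### A. The model

As in Refs. [3,17], we use Boltzmann statistics and let repulsion act among baryons and, separately, among antibaryons. We replace the EV prescription by a microscopic potential:

$$p(T,\mu_B)=p_M(T)+p_0(\phi_Be^{\hat\mu})+p_0(\phi_Be^{-\hat\mu}),\qquad\hat\mu=\mu_B/T .$$

Here $p_M$ is the meson pressure, $p_0$ is the pressure of Sec. II, and $\phi_B$ is the ideal baryon density at $\mu_B=0$.

If all baryons share one potential, the mass spectrum enters only through $\phi_B$, and $A=12$. If they are hard spheres with species-dependent contact distances, $A$ is the constant of Theorem 1. We set

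$$\lambda_{\rm br}=-R/\phi_B,\qquad a=\ln|\lambda_{\rm br}|,$$

and assume $a>0$.

### B. Taylor expansion properties

**Theorem 2.** *For $a\ge3/2$,*

$$\sqrt{a^2+4}\le r_{\mu/T}\le\sqrt{a^2+\pi^2}.$$

*For $a\ge A$ the upper bound is an equality. The only singularities on the circle of convergence are then the four points $\hat\mu=\pm a\pm i\pi$.*

*Proof.* The segment from $0$ to $a+i\pi$ lies, apart from its endpoint, where both activity expansions converge. At the endpoint the baryon term is singular and the antibaryon term is regular. This gives the upper bound and, by symmetry, the four singular points.

Let $\vartheta\in[-\pi,\pi]$ be $\operatorname{Im}\hat\mu$ modulo $2\pi$, and let $G=G_A(\vartheta)$. By Theorem 1 the pressure is analytic for $|\operatorname{Re}\hat\mu|<a+G$. Every point outside this set satisfies

$$|\hat\mu|^2\ge a^2+2aG+G^2+\vartheta^2 .$$

If $a\ge A$, the right side is at least $a^2+\pi^2+G^2$. Since $G=0$ only at $\vartheta=\pm\pi$, the second assertion follows.

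For the lower bound, $2v^2/(1+v)\ge(3v-1)/2$ and $\cos(\vartheta/2)\ge1-\vartheta^2/8$ give $G\ge1-3\vartheta^2/16$. For $a\ge3/2$ we then have $2aG+G^2\ge5G-1\ge4-\vartheta^2$. ∎

As an example, take a common potential with second virial coefficient $b=C/2=1\ {\rm fm}^3$. At $T=155$ MeV, $b\phi_B\simeq0.026$ [3]. The bounds $1/(eC)\le R\le1/C$ give $1.95<a<2.96$, and so

$$2.79<r_{\mu/T}<4.32$$

for every such potential. The EV value $4.1$ lies in this interval. The exact formula is guaranteed for $b\phi_B\le10^{-6}$, which is far more dilute than matter at the crossover.

### C. Fourier coefficients

Write $u\psi(u)=\sum_k\rho_k(u/R)^k$, where $\rho_k\ge0$. The net baryon density is $n_B/T^3=\sum_kb_k\sinh k\hat\mu$, with

$$b_k=-2\rho_k\lambda_{\rm br}^{-k}/T^3 .$$

Define $\chi(\theta)=\sum_kk\rho_ke^{k\theta}$. For $s>0$, $\chi(-s)$ is the susceptibility $-z\,dn/dz$ at the real point $z=-Re^{-s}$. Define the exponent $\gamma$ by

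$$2-\gamma=\limsup_{s\to0}\frac{\ln\chi(-s)}{\ln(1/s)} .$$

**Theorem 3.** *For every gas covered by Theorem 1, $0\le\gamma\le3/2$ and*

$$\limsup_{k\to\infty}\frac{\ln|b_k\lambda_{\rm br}^k|}{\ln k}=-\gamma .$$

*If in addition $\chi(-s)\sim\chi_0s^{\gamma-2}$ as $s\to0$, with $\chi_0>0$, then*

$$b_k\sim-\frac{2\chi_0}{T^3\,\Gamma(2-\gamma)}\;\frac{\lambda_{\rm br}^{-k}}{k^\gamma}.\tag{10}$$

*Proof.* Let $\delta_i(\theta)=\theta+y_i(Re^\theta)$, so that $\chi=R\sum_i\nu_ie^{\delta_i}\delta_i'$. Below, $c$ and $c'$ denote positive constants.

*Range of $\gamma$.* Lemma 1 gives $\psi\le R/(R-u)$ and $\chi(-s)=O(s^{-2})$. Hence $\gamma\ge0$.

The bound $\gamma\le3/2$ follows from the standard tree-graph argument [18]. For real $\theta$, let $M_N(\theta)$ be the largest of the derivatives $\delta^{(N)\prime}$ at $\eta\equiv1$. It bounds $\delta'$ for all $\eta$ and all earlier iterates. Differentiating the recursion gives

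$$\delta'=1+R\int dm\,e^{\tilde\delta}\tilde\delta',\qquad\delta''=R\int dm\,e^{\tilde\delta}(\tilde\delta'^2+\tilde\delta'').$$

By induction, $\delta''\le M_N^2(\delta'-1)$ for every iterate up to $N$. So $M_N^{-2}+2\theta$ is nondecreasing.

If $\max_i\delta_i'(-s)<(2s)^{-1/2}$ for some $s$, the $M_N$ stay uniformly bounded up to some $\theta>0$. Every $y_i$ then converges beyond $R$, which is impossible. Therefore $\chi(-s)\ge c\,s^{-1/2}$ for small $s$.

*A bound in a sector.* Use the wedges (9), and put $E=\ell\,\delta_i'(-\kappa\ell)$. Convexity of $\delta_i$ gives $\Delta\le E$. By Eq. (8), the harmonic function

$$U(\theta)=E\operatorname{Re}w-\operatorname{Re}[\delta_i(\theta)-\delta_i(-\kappa\ell)]$$

is nonnegative inside $\mathcal W_\ell$.

Consider the segment $\tau=\ell\operatorname{Im}w$, $-\kappa\ell\le\epsilon\le B\tau$. After rescaling by $\ell$, it is a fixed compact subset of the interior of the wedge. At its left end $U\le cE$, because $|\delta_i'(\theta)|\le\delta_i'(\operatorname{Re}\theta)$ for $\operatorname{Re}\theta<0$.

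Harnack's inequality and the gradient estimate for nonnegative harmonic functions now give $|\delta_i'|\le cE/\ell$ on the whole segment. Equation (8) also gives $|e^{\delta_i}|\le c\,e^{\delta_i(-\kappa\ell)}$ there. To the left of the segment we use $|\chi(\theta)|\le\chi(\operatorname{Re}\theta)$. Altogether,

$$|\chi(\theta)|\le c\,\chi(-c'|\theta|)\qquad\text{for small }\theta\neq0\text{ with }\epsilon\le B|\tau|.\tag{11}$$

*The coefficients.* Write $k\rho_k$ as the Cauchy integral of $\chi(\theta)e^{-k\theta}$ over one period. Deform the contour so that it passes to the left of $\theta=0$ on an arc of radius $1/(c'k)$. It then follows the rays $\epsilon=B|\tau|$ and continues at a fixed $\epsilon>0$, as Theorem 1 permits. Equation (11) gives

$$\rho_k\le c\,k^{-2}\chi(-1/k).$$

Hence $\rho_k\le k^{-\gamma+o(1)}$. A bound $\rho_k=O(k^{-\gamma'})$ with $\gamma<\gamma'<2$ would imply $\chi(-s)=O(s^{\gamma'-2})$, contradicting the definition of $\gamma$. This proves the statement about the upper limit.

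Under the additional hypothesis, Eq. (11) shows that the functions $s^{2-\gamma}\chi(s\theta)$ are locally bounded in the sector as $s\to0$. They converge on the negative real axis. By Vitali's theorem, $\chi(\theta)\sim\chi_0(-\theta)^{\gamma-2}$ uniformly in every smaller closed sector.

We now use the transfer theorem of Flajolet and Odlyzko [19]. It applies to a function analytic in a disk of radius greater than one, with a sector of half-angle less than $\pi/2$ around $[1,\infty)$ removed. If the function is asymptotic there to $(1-\zeta)^{-\beta}$ as $\zeta\to1$, with $\beta>0$, its coefficients are asymptotic to $k^{\beta-1}/\Gamma(\beta)$. Taking $\zeta=e^\theta$ and $\beta=2-\gamma$ gives Eq. (10). ∎

When Eq. (10) holds, the leading singular part of $n_B$ is

$$-\frac{\chi_0}{\Gamma(2-\gamma)}\Big[\operatorname{Li}_\gamma\big(e^{\hat\mu}/\lambda_{\rm br}\big)-\operatorname{Li}_\gamma\big(e^{-\hat\mu}/\lambda_{\rm br}\big)\Big],$$

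in the sense that the remainder has Fourier coefficients $o(b_k)$. The polylogarithmic form proposed in Ref. [3] thus requires only a power law on the real axis.

## IV. Comparison to other approaches

### A. Solvable models

The EV equation of state is exact for hard rods in one dimension. It is therefore a special case of Theorems 1–3, with $\gamma=1/2$. The MF model attains the endpoint $\gamma=3/2$, and Eq. (10) reproduces its amplitude as given in Ref. [3]. A cell that holds at most one particle has $Z=1+z$. It gives equality in Lemma 1 and attains the other endpoint, $\gamma=0$.

### B. Other zero-free regions

Michelen and Perkins [6] proved analyticity on the positive axis up to $e/C$, and further in terms of a connective constant. Göbel et al. [7] reach a spectral threshold, about $11.6/C$ for hard spheres in three dimensions. Theorem 1 does not improve these results on the positive axis. Its content is the complex region around the true circle of convergence, which determines Eq. (1).

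The proof with $K=1$ uses only that $y_{1,x}$ is independent of $x$. With sums in place of integrals, it also applies to homogeneous lattice gases. In particular, the independence polynomial of any finite vertex-transitive graph with smallest root $-R$ has no zeros in $\Omega_{12}$. In contrast to the general gap of Ref. [11], this region does not shrink, relative to $R$, with the size or the degree of the graph.

### C. Some remarks on the hypotheses

Two lattice gases made of independent cells show why the restrictions in Theorems 1 and 2 are needed.

First, let two equivalent species exclude each other from a cell, with no interaction between like particles. Then $K=1$ and $Z=2e^z-1$, with zeros at $z=-\ln2+2\pi ik$. The zero with $k=1$ lies at $\hat\mu\simeq a+2.21+1.68\,i$. For $0<a<0.48$ it is closer to the origin than $a+i\pi$. So the radius formula in Eq. (1) fails for some repulsive gases, and a lower bound on $a$ is necessary. We do not claim that $12$ is the best one.

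Second, let one of the species also exclude itself and have a small relative weight $c$. Then $Z=e^z+cz$, with zeros $-W_k(1/c)$ on the branches of the Lambert function. As $c\to0$, one has $R=W_0\to\infty$ and $W_1-W_0\to2\pi i$. After rescaling by $R$, the second zero approaches $-1$ tangentially to the unit circle. No single constant $A$ can therefore serve for all mixtures.

## V. Summary

The pressure of every single-component classical gas with a repulsive pair potential is analytic in one fixed domain, once the activity is measured in units of its true radius of convergence. The point $-R$ is the only singularity on the circle of convergence, and the pressure continues into a sector around it. Hard-sphere mixtures have the same structure, with constants that depend on the dimension and the size ratio.

For the HRG, this makes the radius formula of Ref. [3] exact for arbitrary repulsive potentials in the dilute regime, and gives two-sided bounds at the crossover temperature. The power-law factor of the Fourier coefficients is fixed by the susceptibility at real negative activity.

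We have not determined the value of $\gamma$ in three dimensions, nor proved that the susceptibility follows a pure power law. The optimal constant $A$ and the inclusion of Fermi statistics also remain open.
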